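\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{thms}{Theorem}[section]
\newtheorem{lms}[thms]{Lemma}
\newtheorem{props}[thms]{Proposition}
\newtheorem{cors}[thms]{Corollary}

\newcommand\VA{\mathrm{V}(A)}
\newcommand\WA{\mathrm{W}(A)}
\newcommand\tWA{\widetilde{\mathrm{W}}(A)}
\newcommand\TA{\mathrm{T}(A)}
\newcommand\M{\mathrm{M}}
\newcommand{\lap}{\mathrm{LAff}_{b}(\TA)^{++}}
\newcommand{\caff}{\mathrm{CAff}(\TA)}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\dt}{d_{\tau}}

\begin{document}

\title[The Cuntz semigroup and Baire category]{The Cuntz semigroup, Baire category, \\ and ranks of positive elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brown, Perera and Toms which computes the Cuntz semigroup
of a simple unital finite C$^*$-algebra from its Elliott invariant, when the algebra is exact and
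$\Z$-stable or is AH of slow dimension growth. The new step is a Baire category argument in a single
matrix algebra, which turns Thiel's approximate realisation of ranks into an exact one. It makes
suprema in the Cuntz semigroup unnecessary, and with them both the passage to the stabilisation and
the return from it. Given strict comparison, the computation needs only functional calculus, basic
facts on Cuntz subequivalence, and textbook functional analysis. We also include short deductions
of the two Blackadar-Handelman conjectures for these algebras.
\end{abstract}

\maketitle

\section{Introduction}

The Cuntz semigroup $\WA$ records how the positive matrices over a C$^*$-algebra $A$ compare with
one another. In general it holds much more information than $\mathrm{K}$-theory and traces. Brown,
Perera and Toms showed in \cite{BPT} that this surplus disappears for the well-behaved simple
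algebras of the classification program. For them, a Cuntz class is either the class of a projection
or is determined by its rank, which is a function on the tracial state space $\TA$, and every
plausible function is a rank. Write
\[
\mathrm{Ell}(A) = \left( (\mathrm{K}_0A,\mathrm{K}_0A^+,[1_A]),\mathrm{K}_1A,\TA,\rho_A \right)
\]
for the Elliott invariant, $\rho_A$ being the pairing of $\mathrm{K}_0A$ with traces, and $\Z$ for
the Jiang-Su algebra. The remaining notation is explained in Section \ref{sec:prelim}.

\vspace{2mm}
\noindent
{\bf Theorem A} (Brown-Perera-Toms). {\it Suppose that the simple, separable, unital, finite
C$^*$-algebra $A$ is exact and $\Z$-stable, or is an infinite-dimensional AH algebra of slow
dimension growth. Then the canonical map
\[
\phi\colon \WA \to \VA \sqcup \lap
\]
is an isomorphism of ordered semigroups, and $\WA$ is obtained from $\mathrm{Ell}(A)$ by applying a
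functor.}

\vspace{2mm}
(Separability is a standing assumption in \cite{BPT}. Matrix algebras are excluded, as they are in
\cite[Corollary 5.7]{BPT}, because $\M_n$ and $\M_n \otimes \Z$ have the same Elliott invariant.)

That $\phi$ is an order embedding is due to Perera and Toms (\cite{PT}). The substance of Theorem A
is surjectivity, and this has two parts. One must first approximate a continuous affine function by
ranks. One must then pass to a limit, and arrive at an element which still lies in a matrix algebra
over $A$.

In \cite{BPT} the first part uses the duality theory of Cuntz and Pedersen (\cite{CP}) and a
separate argument for each class of algebras. The second uses a construction of suprema in $\WA$
for algebras of stable rank one. Later work (\cite{BT}, \cite{DT}, \cite{ERS}, \cite{TT},
\cite{Th1}) widened the scope of the computation and moved it to $A \otimes \mathcal{K}$. Recently
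Thiel found a brief argument for the first part which covers all simple unital infinite-dimensional
algebras with a trace (\cite[Theorem 2.3]{Th2}). The shortest route to Theorem A that we know of
in the literature thus adds three steps to the embedding theorem:
\begin{enumerate}
\item[(i)] Thiel's approximation, which draws on the Cuntz-Pedersen theory (through
\cite[Corollary 3.10]{BPT}) and on Glimm's lemma;
\item[(ii)] the theorem of Coward, Elliott and Ivanescu that increasing sequences in
$\mathrm{W}(A \otimes \mathcal{K})$ have suprema (\cite{CEI}), and the fact that ranks preserve them;
\item[(iii)] the theorem that $\WA$ is hereditary in $\mathrm{W}(A \otimes \mathcal{K})$ when $A$ has
stable rank one or finite radius of comparison (see \cite{BRTTW}).
\end{enumerate}

Our contribution is to remove steps (ii) and (iii). Given $f$, we fix one integer $k \geq 2\sup f$
and take the norm closure of those positive elements of $\M_k(A)$ whose ranks lie well below $f$.
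In this complete metric space, an arbitrarily small perturbation raises the rank almost to $f$
(Lemma \ref{lem:perturb}). By Baire's theorem, the generic point has rank exactly $f$. For step (i)
we use Thiel's idea, and prove the result in full: one application of the Hahn-Banach theorem stands
in for the Cuntz-Pedersen theory, and one nonzero product for Glimm's lemma. We also reprove the
embedding theorem, so that no result of \cite{BPT}, \cite{PT} or \cite{Th2} is assumed.

The second theorem of \cite{BPT} confirms two conjectures of Blackadar and Handelman (\cite{BH})
for the same algebras. We deduce it in Section \ref{sec:BH}, which is not needed for Theorem A.

\vspace{2mm}
\noindent
{\bf Theorem B} (Brown-Perera-Toms). {\it For $A$ as in Theorem A, the dimension functions on $A$
form a Choquet simplex, in which the lower semicontinuous ones are dense.}

\vspace{2mm}
Like \cite{BPT}, we start from the theorems of R{\o}rdam (\cite{R2}) and Toms (\cite{To}) that these
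algebras have strict comparison. No other regularity property enters the proof that $\phi$ is an
isomorphism. Stable rank one is quoted only at the end, to check that there is a trace and to
rewrite $\VA$ as $\mathrm{K}_0A^+$.

\section{Preliminaries and notation}
\label{sec:prelim}

\emph{Throughout, $A$ is a simple, separable, unital, infinite-dimensional C$^*$-algebra with
$\TA \neq \emptyset$.} Strict comparison will be mentioned whenever it is assumed.

\subsection*{Cuntz Equivalence}

Let $\M_\infty(A)$ be the union of the algebras $\M_k(A)$, each an upper left corner of the next,
and let $1_k$ be the unit of $\M_k(A)$. For $a,b \in \M_\infty(A)_+$, write $a \precsim b$ if $a$ is a
norm limit of elements $r^*br$, and $a \sim b$ if $a \precsim b \precsim a$. The classes
$\langle a \rangle$, added by direct sum and ordered by $\precsim$, form $\WA$. The Murray-von
Neumann classes of projections form $\VA$, which carries its algebraic order.

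We use freely that $x^*x \sim xx^*$, and that $a \precsim b$ if $a \leq Cb$ for a constant $C$ or if
$a$ lies in the hereditary subalgebra generated by $b$. Two more standard facts are needed; see
\cite[Section 2]{R1} and \cite[Lemma 2.5 and Proposition 2.6]{KR}.

\begin{props}[R{\o}rdam, Kirchberg-R{\o}rdam]\label{basics}
Let $a,b \in \M_\infty(A)_+$ and $\epsilon>0$.
\begin{enumerate}
\item[(i)] If $\|a-b\|<\epsilon$, then $(a-\epsilon)_+ \precsim b$.
\item[(ii)] If $a \precsim b$, then $(a-\epsilon)_+ = r^*(b-\delta)_+r$ for some $\delta>0$ and
$r \in \M_\infty(A)$. In particular, $x=(b-\delta)_+^{1/2}r$ satisfies $x^*x=(a-\epsilon)_+$ and
$xx^* \leq \|r\|^2 b$.
\end{enumerate}
\end{props}

\subsection*{Traces, Ranks and Dimension Functions}

We extend each $\tau \in \TA$ to $\M_k(A)$ with $\tau(1_k)=k$. It is faithful, since $\M_k(A)$ is
simple. Hence the measure $\mu_{\tau,a}$ that it induces on the spectrum $\sigma(a)$ of
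$a \in \M_k(A)_+$ has full support. Its total mass is $k$. Put
\begin{equation}\label{eq:rank}
\dt(a) = \mu_{\tau,a}\big((0,\infty)\big) = \sup_n \tau\big(a(a+1/n)^{-1}\big).
\end{equation}
Then $\dt(h(a))=\mu_{\tau,a}(\{h>0\})$ for continuous $h \geq 0$. We attach to $a$ two affine
functions on the weak-$*$ compact set $\TA$, its trace and its \emph{rank}:
\[
\hat{a}(\tau)=\tau(a), \qquad \iota(a)(\tau)=\dt(a).
\]
Inequalities between functions, including strict ones, are to hold at every trace.

A \emph{dimension function} is an additive, order preserving map $\WA \to \mathbb{R}^+$ sending
$\langle 1_A \rangle$ to $1$. These maps form a convex set $\mathrm{DF}(A)$, with the topology of
pointwise convergence. Each $\dt$ is a dimension function, and is lower semicontinuous in the norm.
In particular, $\iota(a)$ depends only on $\langle a \rangle$. We say that $A$ has
\emph{strict comparison} if $\iota(a)<\iota(b)$ implies $a \precsim b$ for all
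$a,b \in \M_\infty(A)_+$.

\begin{lms}\label{lem:lsc}
Let $f,g\colon \TA \to \mathbb{R}$, with $g$ continuous. In $\M_k(A)_+$, the set
$\{b : \iota(b) \leq f\}$ is closed and the set $\{b : \iota(b)>g\}$ is open.
\end{lms}

\begin{proof}
By \eqref{eq:rank}, the map $(b,\tau) \mapsto \dt(b)$ is a supremum of jointly continuous functions,
so it is jointly lower semicontinuous. This gives the first claim. The complement of the second set
is the projection of the closed set $\{(b,\tau) : \dt(b) \leq g(\tau)\}$ along the compact factor
$\TA$, and is therefore closed.
\end{proof}

Let $\caff$ denote the continuous real affine functions on $\TA$, and $\lap$ the affine functions
which are bounded, strictly positive and lower semicontinuous. The rank of a nonzero element belongs
to $\lap$. We record two textbook facts about compact convex sets.

\begin{props}\label{convex}
The functions $\tau \mapsto \tau(a)$, $a \in A_{\mathrm{sa}}$, are uniformly dense in $\caff$. Every
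$f \in \lap$ is the pointwise supremum of a sequence $0<g_1<g_2<\cdots$ in $\caff$.
\end{props}

\begin{proof}
The first statement is \cite[Corollary I.1.5]{Al}. By \cite[Corollary I.1.4]{Al}, $f$ is the supremum
of an increasing net in $\caff$, and so of an increasing sequence, as $\caff$ is separable. By
compactness the terms are eventually strictly positive. Discard the others and multiply the $n$th
term by $n/(n+1)$.
\end{proof}

\subsection*{The reconstruction functor}

Following \cite{PT}, let
\[
\tWA = \VA \sqcup \lap.
\]
Each part keeps its own addition and order, pointwise in the case of functions. For $[p] \in \VA$
and $f \in \lap$ one sets
\[
[p]+f=\hat{p}+f, \qquad [p] \leq f \iff \hat{p}<f, \qquad f \leq [p] \iff f \leq \hat{p}.
\]
Call $a \in \M_\infty(A)_+$ \emph{purely positive} if it is not Cuntz equivalent to a projection, and
let $\WA_+$ be the set of classes of such elements. Define $\phi\colon \WA \to \tWA$ by
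$\phi\langle p \rangle=[p]$ for projections $p$, and $\phi\langle a \rangle=\iota(a)$ for purely
positive $a$.

\begin{thms}[Perera-Toms, \cite{PT}]\label{embed}
An element $a \in \M_\infty(A)_+$ is purely positive if and only if $0$ is an accumulation point of
$\sigma(a)$. If $A$ has strict comparison, then $\phi$ is a well-defined additive order embedding.
\end{thms}

\begin{proof}
If $0$ is not an accumulation point, then $a$ is equivalent to its support projection, which lies
in $C^*(a)$. If it is, then every $\mu_{\tau,a}$ charges every interval $(0,\delta)$, so that
\begin{equation}\label{eq:soft}
\iota((a-\delta)_+)<\iota(a) \quad \text{for all } \delta>0.
\end{equation}
A projection $p \precsim a$ satisfies $p \precsim (a-\delta)_+$ for some $\delta>0$ by Proposition
\ref{basics}(ii), and therefore $\hat{p}<\iota(a)$. In particular, $a$ is purely positive.

On projections, $\precsim$ is Murray-von Neumann subequivalence. Cuntz equivalent projections have
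equal traces, so by faithfulness they are Murray-von Neumann equivalent. Thus $\phi$ is well defined,
and is an order embedding on classes of projections. It is additive because, by the spectral
criterion, $a \oplus b$ is purely positive exactly when $a$ or $b$ is.

Now let $a$ be purely positive. For a projection $p$ we have seen that $p \precsim a$ implies
$\hat{p}<\iota(a)$, and the converse is strict comparison. For any $b$, the relation $a \precsim b$
implies $\iota(a) \leq \iota(b)$. Conversely, if $\iota(a) \leq \iota(b)$, then \eqref{eq:soft} and
strict comparison give $(a-\delta)_+ \precsim b$ for all $\delta>0$, and so $a \precsim b$.
\end{proof}

It remains to show that $\iota$ maps $\WA_+$ onto $\lap$.

\section{Traces and ranks}
\label{sec:ranks}

In this section we approximate continuous affine functions by ranks. The method is Thiel's
(\cite[Lemmas 2.1 and 2.2]{Th2}): represent the function as the trace of an element with small rank
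and large norm, and round the spectrum of that element to integers. An approximate representation
is enough, and separation provides one directly.

\begin{lms}\label{lem:cone}
Let $e \in A_+$ be nonzero. Every $g \geq 0$ in $\caff$ is a uniform limit of functions $\hat{a}$ with
$a \in (\overline{eAe})_+$.
\end{lms}

\begin{proof}
These functions $\hat{a}$ form a convex cone. If $g$ is outside its closure, then some bounded linear
functional $\lambda$ on $\caff$ is nonnegative on the cone and has $\lambda(g)<0$. Put
$\rho(a)=\lambda(\hat{a})$ for $a \in A_{\mathrm{sa}}$. For $x \in A$ we have
$\rho(x^*x)=\rho(xx^*)$, and hence
\[
\rho(x^*ex)=\rho(e^{1/2}xx^*e^{1/2}) \geq 0.
\]
By simplicity, $1_A$ is a finite sum of elements $x^*ex$, and then so is every
$a=a^{1/2}1_Aa^{1/2}$ in $A_+$. Thus $\rho$ is positive, and $\rho=t\tau$ for some $t \geq 0$ and
$\tau \in \TA$. The density statement in Proposition \ref{convex} now gives
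$\lambda(g)=tg(\tau) \geq 0$, a contradiction.
\end{proof}

\begin{props}[Thiel, \cite{Th2}]\label{prop:approx}
If $g,h \in \caff$ and $0 \leq g<h$, then $g<\iota(c)<h$ for some $c \in \M_\infty(A)_+$.
\end{props}

\begin{proof}
Choose $n$ with $g+1/n<h$. Being infinite-dimensional, $A$ contains pairwise orthogonal nonzero
positive elements $a_1,\ldots,a_n$. By simplicity $uAv \neq 0$ whenever $u,v \neq 0$, so some product
$x=a_1r_1a_2 \cdots r_{n-1}a_n$ is nonzero. Put $e=x^*x$. For each $i$ we can write $x=ua_iv$, whence
$e \leq \|u\|^2v^*a_i^2v \precsim a_i$. Therefore
\[
n\,\iota(e) \leq \iota(a_1+\cdots+a_n) \leq 1.
\]

Lemma \ref{lem:cone}, applied to the average of $g+1/n$ and $h$, gives $a \in (\overline{eAe})_+$ with
$g+1/n<\hat{a}<h$. Note that $\iota(a) \leq \iota(e) \leq 1/n$. Take an integer $m \geq \|a\|$ and set
\[
c=(a-1)_+ \oplus (a-2)_+ \oplus \cdots \oplus (a-m)_+ .
\]
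Then $\dt(c)=\int N \, d\mu_{\tau,a}$, where $N(t)$ is the number of positive integers smaller than
$t$. Since $N(0)=0$ and $t-1 \leq N(t) \leq t$ for $t>0$, we get
\[
g<\hat{a}-\iota(a) \leq \iota(c) \leq \hat{a}<h. \qedhere
\]
\end{proof}

\section{Perturbations in a fixed matrix algebra}
\label{sec:perturb}

An element of $\M_k(A)_+$ which fills less than half of the available space can be given a larger
rank by a small perturbation inside $\M_k(A)$. We make this precise below. The use of comparison to
place one element orthogonally to a cut-down of another is familiar (see the proof of
\cite[Lemma 3.4]{DT}), and it is known from \cite{BRTTW} that comparison can replace stable rank one
in controlling matrix size.

\begin{lms}\label{lem:perturb}
Suppose that $A$ has strict comparison. Let $b \in \M_k(A)_+$ and $c \in \M_\infty(A)_+$ satisfy
$\iota(b)<\iota(c) \leq k/2$, and let $\delta>0$. Then $b$ is a norm limit of elements
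$b' \in \M_k(A)_+$ with
\[
(c-\delta)_+ \precsim b' \precsim c.
\]
\end{lms}

\begin{proof}
Let $\epsilon>0$ and put $w=(\epsilon 1_k-b)_+$. Then $\iota(w) \geq k-\iota(b)>\iota(c)$, so
$b \precsim c \precsim w$ by strict comparison. Two applications of Proposition \ref{basics}(ii) give
$x,z \in \M_\infty(A)$ and a constant $C$ with
\[
x^*x=(b-\epsilon)_+, \quad xx^* \leq Cc, \qquad zz^*=(c-\delta)_+, \quad z^*z \leq Cw.
\]
In particular $x=x1_k$ and $z=z1_k$. As $(b-\epsilon)_+w=0$, we have $xw=0$. Hence
$xz^*zx^* \leq Cxwx^*=0$, that is, $xz^*=0$.

For $t>0$ let $b'=(x+tz)^*(x+tz) \in \M_k(A)_+$. Then
\[
b' \sim (x+tz)(x+tz)^* = xx^*+t^2(c-\delta)_+ .
\]
The right hand side lies between $t^2(c-\delta)_+$ and $(C+t^2)c$, so
$(c-\delta)_+ \precsim b' \precsim c$. As $t \to 0$, the element $b'$ tends to $(b-\epsilon)_+$, which
is within $\epsilon$ of $b$.
\end{proof}

\section{Surjectivity of $\iota\colon \WA_+ \to \lap$}
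\label{sec:surjectivity}

We can now give the category argument, from which Theorem A follows.

\begin{thms}\label{thm:surjective}
Suppose that $A$ has strict comparison. Let $f \in \lap$, and let $k \geq 2\sup f$ be an integer.
Then $f=\iota(b)$ for some purely positive $b \in \M_k(A)$.
\end{thms}

\begin{proof}
Take $0<g_1<g_2<\cdots$ in $\caff$ with supremum $f$, and put
\[
S=\{b \in \M_k(A)_+ : \iota(b)<g_m \text{ for some } m\}.
\]
The norm closure $X$ of $S$ is a complete metric space containing $0$. By Lemma \ref{lem:lsc}, every
$b \in X$ has $\iota(b) \leq f$, and the sets
\[
U_n=\{b \in X : \iota(b)>g_n\}
\]
are open in $X$.

Each $U_n$ is dense in $X$. Indeed, let $b \in S$ and choose $m \geq n$ with $\iota(b)<g_m$.
Proposition \ref{prop:approx} gives $c$ with $g_m<\iota(c)<g_{m+1} \leq k/2$. By Lemma \ref{lem:lsc}
we still have $\iota((c-\delta)_+)>g_m$ for some $\delta>0$. By Lemma \ref{lem:perturb}, $b$ is then a
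limit of elements $b' \in \M_k(A)_+$ with $g_m<\iota(b')<g_{m+1}$, and these lie in $S \cap U_n$.

Baire's theorem provides $b \in \bigcap_n U_n$, and any such $b$ has $\iota(b)=f$. If $b$ were not
purely positive, then $b \sim (b-\epsilon)_+$ for some $\epsilon>0$, by the spectral criterion of
Theorem \ref{embed}. Choosing $b' \in S$ with $\|b-b'\|<\epsilon$, we would get
$f=\iota(b) \leq \iota(b')<f$ from Proposition \ref{basics}(i), which is absurd.
\end{proof}

Together with Theorem \ref{embed}, this gives:

\begin{cors}\label{isomorphism}
If $A$ has strict comparison, then $\phi\colon \WA \to \tWA$ is an isomorphism of ordered semigroups.
\end{cors}

\begin{proof}[Proof of Theorem A]
The algebras in question are exact and infinite-dimensional. They have stable rank one, by
\cite[Theorem 6.7]{R2} in the $\Z$-stable case and by \cite{BDR} in the AH case. They are thus stably
finite and admit a normalised $2$-quasitrace (\cite{BH}), and all such quasitraces are traces by
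exactness (\cite{Ha}). So our standing assumptions hold. Strict comparison is
\cite[Corollary 4.6]{R2} in the $\Z$-stable case, and is proved in \cite{To} in the AH case. Hence
$\phi$ is an isomorphism by Corollary \ref{isomorphism}.

Stable rank one implies cancellation of projections (\cite[Proposition 6.5.1]{Bl}). Therefore
$\VA=\mathrm{K}_0A^+$, and $[p] \mapsto \hat{p}$ is given by $\rho_A$. Thus $\tWA$ is defined in terms
of $\mathrm{Ell}(A)$ alone. A morphism $\mathrm{Ell}(A) \to \mathrm{Ell}(B)$ includes a positive
homomorphism $\alpha\colon \mathrm{K}_0A \to \mathrm{K}_0B$ and a continuous affine map
$\gamma\colon \mathrm{T}(B) \to \TA$, compatible with the pairings. Assign to it the map which is
$\alpha$ on $\mathrm{K}_0A^+$ and $f \mapsto f \circ \gamma$ on $\lap$. By compatibility this map
preserves addition and order. The assignment respects identities and composition, and is the
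required functor.
\end{proof}

\section{The Blackadar-Handelman Conjectures}
\label{sec:BH}

We finish with Theorem B. The density statement needs only separation in $\mathbb{R}^n$. For the
simplex statement we follow the plan of \cite[Section 6]{BPT}, which goes through Riesz
interpolation. (A recent preprint of Liu and Zhang, \cite{LZ}, obtains the simplex statement for
every unital C$^*$-algebra that has a dimension function.)

\begin{thms}\label{thm:dense}
If $A$ has strict comparison, then $\{\dt : \tau \in \TA\}$ is dense in $\mathrm{DF}(A)$.
\end{thms}

\begin{proof}
If not, there are $d \in \mathrm{DF}(A)$ and $x_1,\ldots,x_n \in \WA$ such that $(d(x_i))_i$ is outside
the closure of the bounded convex set $\{(\dt(x_i))_i : \tau \in \TA\} \subseteq \mathbb{R}^n$. A
hyperplane with rational coefficients strictly separates the two. Writing
$x_0=\langle 1_A \rangle$, we obtain integers $m_0,\ldots,m_n$ with
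\[
\sum_{i=0}^n m_i\dt(x_i)<0<\sum_{i=0}^n m_id(x_i) \quad \text{for all } \tau \in \TA.
\]
Put $y=\sum_{m_i>0}m_ix_i$ and $z=\sum_{m_i<0}|m_i|x_i$. The first inequality and strict comparison
give $y \leq z$, while the second says that $d(y)>d(z)$. This is a contradiction.
\end{proof}

\begin{thms}\label{thm:simplex}
If $A$ has strict comparison, then $\mathrm{DF}(A)$ is a Choquet simplex.
\end{thms}

\begin{proof}
Put $L=\lap$, and give the group $G=L-L$ the pointwise order and the order unit $1$. By Theorem
\ref{thm:surjective}, $\iota(\WA)=L \cup \{0\}$. Let $d \in \mathrm{DF}(A)$. If
$\iota(x) \leq \iota(y)$, then $nx \leq ny+\langle 1_A \rangle$ for all $n$ by strict comparison, so
$d(x) \leq d(y)$. Hence $\iota(x)-\iota(y) \mapsto d(x)-d(y)$ is a well-defined state on $G$. It
follows that $s \mapsto s \circ \iota$ is an affine homeomorphism from the state space of $G$ onto
$\mathrm{DF}(A)$. The state space of an interpolation group with order unit is a Choquet simplex
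(\cite[Theorem 10.17]{G}), so it suffices to prove that $G$ has interpolation.

Let $f_1,f_2 \leq h_1,h_2$ in $G$. After adding a suitable element of $L$, we may assume that all
four lie in $L$. Let
\[
D=\{u \in \caff : u<h_1 \text{ and } u<h_2\}.
\]
For $u_1,u_2 \in D$, compactness gives $\epsilon>0$ with
$\max(u_1,u_2) \leq \min(h_1,h_2)-\epsilon$. Now $\TA$ is a Choquet simplex
(\cite[Theorem 3.1.18]{Sa}). On a simplex, Edwards' theorem inserts a continuous affine function
between an upper semicontinuous convex function and any lower semicontinuous concave function above
it (\cite[Theorem II.3.10]{Al}). So $D$ is upward directed, and its pointwise supremum $h$ is affine
and lower semicontinuous. Clearly $h \leq h_1,h_2$. The approximants of $f_1$ and $f_2$ from
Proposition \ref{convex} belong to $D$, so $f_1,f_2 \leq h$. Thus $h$ lies in $L$ and interpolates.
\end{proof}

The algebras of Theorem A satisfy the hypotheses of Theorems \ref{thm:dense} and \ref{thm:simplex},
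as we checked in Section \ref{sec:surjectivity}. This proves Theorem B.

\end{document}
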